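# On the Optimal Rate of Last-Iterate Convergence Beyond Zero-Sum Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Anagnostides, Panageas, Farina and Sandholm showed that, in games where the sum of the players' regrets is nonnegative, some iterate of optimistic mirror descent is an $\epsilon$-Nash equilibrium within $O(1/\epsilon^2)$ rounds. Their bound is polynomial in the number $m$ of actions. We show that $\tilde O(\epsilon^{-4/3})$ rounds suffice, with only polylogarithmic dependence on $m$. The guarantee can be attained by uncoupled dynamics in the last iterate, at the rate $\tilde O(t^{-3/4})$. The exponent is optimal for deterministic algorithms: they need $\Omega(\epsilon^{-4/3})$ rounds already in three-player harmonic games with $\mathrm{poly}(1/\epsilon)$ actions. For the polymatrix games in the class, which include all of its two-player games, $\tilde O(1/\epsilon)$ rounds suffice.

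## 1 Introduction

Most guarantees for the iterates of learning dynamics rely on monotonicity of the game. Anagnostides, Panageas, Farina and Sandholm [APFS22] identified a weaker sufficient condition: *the sum of the players' regrets is never negative*. It holds in constant-sum polymatrix games, and also in many games that are not monotone. Their main convergence theorem (Theorem 3.4 there) says that, under this condition, *optimistic mirror descent (OMD)* with smooth regularizers visits an $\epsilon$-Nash equilibrium within $O(1/\epsilon^2)$ rounds.

This theorem concerns the best iterate. It also excludes the entropy regularizer, and its bound is polynomial in the number $m$ of actions. In zero-sum polymatrix games, by contrast, the last iterate can now be made to converge at the rate $O(\log m/t)$ [CLWZ25]. This raises a question: *what is the best rate for the whole class, if the dependence on $m$ is to be polylogarithmic?* We show that the answer is $t^{-3/4}$.

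### 1.1 Overview of our Contributions

Our main result is that $\tilde O(\epsilon^{-4/3})$ observations of the utility vectors suffice to find an $\epsilon$-Nash equilibrium in every normal-form game with nonnegative sum of regrets (Corollary 3.3). The algorithm solves $\tilde O(1/\epsilon)$ local problems, each in an $\ell_1$-ball of radius about $\sqrt\epsilon$. Each local problem takes only $\tilde O(\epsilon^{-1/3})$ observations, because the algorithm learns the relevant part of the Jacobian as it proceeds (Proposition 3.2).

We prove a matching lower bound for all deterministic algorithms, including centralized ones (Theorem 4.1). In particular, the $1/t$ rate of zero-sum polymatrix games does not extend to the whole class. It does extend, up to logarithms, to every polymatrix game in the class (Theorem 3.4).

We then turn these algorithms into uncoupled dynamics with a guarantee at *every* round (Theorem 3.5). If the players see each other's mixed strategies, the dynamics are deterministic. If each player sees only its own utility vectors, as in [APFS22], they are randomized, and the rate $\tilde O(t^{-3/4})$ holds in expectation.

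These results have limits. Our dynamics are not OMD. They use exact real-valued feedback both to interpolate and to pass messages, and their regret bound in self-play is $\tilde O(t^{1/4})$ rather than $O(1)$. We do not prove a lower bound for randomized algorithms, or that the polymatrix rate is optimal.

### 1.2 Further Related Work

In monotone games, optimistic gradient descent has last-iterate rate $O(1/\sqrt t)$ [COZ22], and anchoring improves this to $O(1/t)$ [CZ23]. Simply using the entropy in OMD does not give a bound logarithmic in $m$: even in zero-sum games, no best-iterate exponent holds across all dimensions [Zou26] (see also [CFG+25]). In harmonic games, optimistic dynamics converge [LMP+24], linearly under a regularity condition and with game-dependent constants [LBA+26].

Nonnegativity of the sum of regrets is equivalent to the *Minty condition*. Under it, a centralized ellipsoid method runs in time polynomial in the dimension and $\log(1/\epsilon)$ [AFSZ25]. That method is preferable when $m$ is small. Like it, we cut away candidates for a Minty solution.

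The closest work technically is by Karmarkar, O'Carroll and Sidford [KOS25, KOS26]. They solve zero-sum games with $\tilde O(\epsilon^{-2/3})$ matrix-vector products, which is nearly optimal [KS25]. We borrow their idea that each step either makes progress or improves a model of the matrix, with movement controlled at all dyadic scales. Proposition 3.2 obtains their exponent without monotonicity and without products with the transpose. It also draws on totally corrective boosting [WLR06] and on online learning of quasi-Newton models [JJM23]. Our lower bound places long linear chains between nonlinear links, following [CDHS21].

## 2 Preliminaries

**Conventions.** The notation $\tilde O(\cdot)$ hides factors polynomial in the number of players, in $\log m$, and in the logarithm of the accuracy or the horizon. We work with exact real arithmetic. Square roots and absolute values of vectors are taken coordinatewise.

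**Normal-Form Games.** There are $n\ge2$ players. Player $i$ has between $2$ and $m$ actions and a utility $U_i$ with values in $[-1,1]$, extended multilinearly to the product of simplices $X\subset\mathbb R^d$. Its *utility vector* is $u_i(x)=(U_i(a,x_{-i}))_a$, and $u=(u_1,\dots,u_n)$. Define
$$s_y(x)=\langle u(x),y-x\rangle,\qquad \operatorname{gap}(x)=\max_{y\in X}s_y(x).$$
The gap is the sum of the players' best-response gains, so a profile with gap at most $\epsilon$ is an $\epsilon$-Nash equilibrium. In a *polymatrix game*, and in particular in any two-player game, $u$ is affine on $X$.

**Regret.** For a finitely supported distribution $\mu$ on $X$, let
$$R(\mu)=\max_{y\in X}\mathbb E_{x\sim\mu}\,s_y(x).$$
If $\mu$ is the empirical distribution of $T$ rounds of play, then $TR(\mu)$ is the sum of the players' regrets.

**Definition 2.1.** A game has *nonnegative sum of regrets* if that sum is nonnegative for every finite sequence of profiles.

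This is the form in which [APFS22] verify their hypothesis. By continuity it gives $R(\mu)\ge0$ for all $\mu$. The minimax theorem then shows that any finitely many of the sets $\{y\in X:s_y(x)\ge0\}$ intersect. By compactness, there is $x^*\in X$ with
$$s_{x^*}(x)\ge0\quad\text{for all }x\in X. \tag{1}$$
Conversely, (1) implies Definition 2.1.

**Feedback.** A *query* at $x\in X$ returns $u(x)$, and corresponds to one round of play. In *uncoupled dynamics*, each player initially knows only $n$, $m$, its index and its action set. Under *private monitoring*, player $i$ observes only $u_i(x^{(t)})$ after round $t$. Under *public monitoring*, it also observes $x^{(t)}$.

## 3 Fast Learning in Games

We begin with an inequality that holds in every game. It says that the sum of regrets can be driven below zero in proportion to the Nash gap.

**Theorem 3.1.** *Let $0<\delta\le1/108$ and $\tau=\delta/(4n)$. In every normal-form game, a deterministic algorithm makes $\tilde O(\delta^{-8/3})$ queries and returns distributions $\mu_1,\dots,\mu_K$ on queried profiles, with means $\bar x_1,\dots,\bar x_K$, and a probability vector $\pi$ such that*
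$$(1-\tau)\,R\Big(\sum_k\pi_k\mu_k\Big)+\tau\sum_k\pi_k\operatorname{gap}(\bar x_k)\le225\,\delta^3. \tag{2}$$

Apart from queries, this algorithm and that of Theorem 3.4 only solve polynomially many explicit convex programs. All proofs not given here are in the appendices.

### 3.1 The Local Problem

Each $\mu_k$ solves a variational inequality in expectation over a small region. Call $Q\subset[0,1]^d$ a *product of scaled simplices* if it consists of the nonnegative vectors with prescribed sums on the blocks of a partition of the coordinates.

**Proposition 3.2.** *Let $Q$ be such a set, let $c\in Q$, and let $\rho,\gamma\in(0,1]$. Let $V\subseteq Q$ be nonempty, compact and convex, with $\|q-c\|_1\le\rho$ on $V$. Let $F:Q\to[-1,1]^d$. Suppose an unknown affine map $A(q)=a+Jq$, with all entries of $J$ in $[-1,1]$, satisfies*
$$\|F(q)-A(q)\|_\infty\le\rho\gamma/24\quad\text{whenever }q\in Q,\ \|q-c\|_1\le3\rho .$$
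*Then a deterministic algorithm evaluates $F$ at $\gamma^{-2/3}\,\mathrm{polylog}(2d/(\rho\gamma))$ points and returns a distribution $\mu$ on them with*
$$\mathbb E_{q\sim\mu}\langle F(q),y-q\rangle\le\rho^2\gamma\quad\text{for all }y\in V.$$
*For each $q'$ in the support of $\mu$, there are $q,\bar q\in V$ such that, coordinatewise,*
$$|q'-\bar q|\le|q-\bar q|,\qquad |\sqrt{q'}-\sqrt{\bar q}|\le\tfrac52|\sqrt q-\sqrt{\bar q}|. \tag{3}$$
*In particular, $\|q'-c\|_1\le3\rho$.*

### 3.2 Implications

If the sum of regrets is nonnegative, (2) gives $\min_k\operatorname{gap}(\bar x_k)\le900n\delta^2$. One further query at each $\bar x_k$ identifies the best of them. Taking $\delta$ of order $\sqrt{\epsilon/n}$ yields our main bound.

**Corollary 3.3.** *In every game with nonnegative sum of regrets, a deterministic algorithm finds a profile with gap at most $\epsilon$ using $\tilde O(\epsilon^{-4/3})$ queries.*

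When $u$ is affine, the local regions can have radius about $\epsilon^{1/4}$, provided they are measured in Hellinger distance.

**Theorem 3.4.** *In every polymatrix game with nonnegative sum of regrets, $\tilde O(1/\epsilon)$ deterministic queries suffice.*

Both bounds can be realized by the players themselves, without knowing the horizon.

**Theorem 3.5 (Last-Iterate Rates).** *For games with nonnegative sum of regrets, there are uncoupled dynamics with the following guarantees at every round $t$.*

1. *Under public monitoring, deterministic dynamics achieve $\operatorname{gap}(x^{(t)})=\tilde O(t^{-3/4})$. For polymatrix games, the rate $\tilde O(1/t)$ is achievable.*
2. *Under private monitoring, dynamics using only private randomness achieve $\mathbb E\operatorname{gap}(x^{(t)})=\tilde O(t^{-3/4})$.*

### 3.3 Social Welfare

A game is $(\lambda,\kappa)$-*smooth* [Rou15] if $\sum_iU_i(a_i',a_{-i})\ge\lambda\,\mathrm{SW}(a')-\kappa\,\mathrm{SW}(a)$ for all pure profiles $a,a'$, where $\mathrm{SW}=\sum_iU_i$. Let $\mathrm{OPT}=\max\mathrm{SW}$. In [APFS22], failing to approach an equilibrium yields a welfare surplus of order $\epsilon^2$. We obtain a surplus of order $\epsilon^{3/2}$, independent of $m$.

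**Corollary 3.6.** *Let $\epsilon\le1/4$. In a $(\lambda,\kappa)$-smooth game with $\kappa>-1$, $\tilde O(\epsilon^{-4/3})$ queries yield either an $\epsilon$-Nash equilibrium or a distribution $\mu$ with*
$$(1+\kappa)\,\mathbb E_\mu\mathrm{SW}\ge\lambda\,\mathrm{OPT}+\Omega\big((\epsilon/n)^{3/2}\big).$$

*Proof.* Choose $\delta$ with $\epsilon=1800n\delta^2$, and let $\mu=\sum_k\pi_k\mu_k$. If every $\bar x_k$ has gap above $\epsilon$, then (2) gives $R(\mu)\le-225\delta^3$. Smoothness gives $R(\mu)\ge\lambda\,\mathrm{OPT}-(1+\kappa)\mathbb E_\mu\mathrm{SW}$. ∎

## 4 A Matching Lower Bound

A game is *harmonic* if, after positive rescaling of the utilities, (1) holds with equality for some fully mixed $x^*$ [LMP+24].

**Theorem 4.1.** *For every $T\ge1$ and every deterministic query algorithm, there is a three-player harmonic game with nonnegative sum of regrets and $O(T^3)$ actions per player in which each of the first $T$ queried profiles has gap at least $2^{-13}T^{-3/4}$.*

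An output can be counted as one more query, and an $\epsilon$-Nash equilibrium of a three-player game has gap at most $3\epsilon$. Hence $\Omega(\epsilon^{-4/3})$ queries are necessary. Among bounds polylogarithmic in $m$, the exponents $4/3$ in Corollary 3.3 and $3/4$ in Theorem 3.5(1) are therefore optimal.

## A Proofs from Section 3

For nonnegative vectors, write $H(p)=-\sum_ap(a)\log p(a)$ and $h(p,q)=\|\sqrt p-\sqrt q\|_2$. We use four standard facts.

**Fact A.1.** Let $f$ be the multilinear extension of a function on pure profiles bounded by $B$ in absolute value. At each $x\in X$, every mixed partial derivative of $f$ is either zero or an average of values of $f$. Hence $|D^kf(x)[v,\dots,v]|\le B\|v\|_1^k$.

**Fact A.2** ([Csi75]). Let $Y$ be a compact convex set of nonnegative vectors with a common total mass, and let $c$ maximize $H$ on $Y$. Then for all $z\in Y$,
$$H(c)-H(z)\ge\mathrm{KL}(z\|c)\ge h(z,c)^2.$$
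If $Y\subseteq X$, Pinsker's inequality also gives $\mathrm{KL}(z\|c)\ge\|z-c\|_1^2/(2n)$.

**Fact A.3** (one-dimensional AdaGrad, [DHS11]). A deterministic rule chooses $\theta_t\in[-1,1]$ from the reals $g_1,\dots,g_{t-1}$ so that, for every finite sequence $(g_t)$ and every $\theta\in[-1,1]$,
$$\sum_t(\theta-\theta_t)g_t\le3\Big(\sum_tg_t^2\Big)^{1/2}.$$

**Fact A.4** (minimax). If finitely many affine functions are nowhere simultaneously at least $b$ on a compact convex set, then some convex combination of them is less than $b$ on the whole set.

### A.1 Proof of Proposition 3.2

The first lemma lets us reflect a displacement without leaving $Q$.

**Lemma A.5.** *For $q,\bar q\in Q$ there is $v$ such that both points $q'=\bar q\pm v$ lie in $Q$ and satisfy (3), and $\|v-(q-\bar q)\|_1\le4h(q,\bar q)^2$.*

*Proof.* Start from $q-\bar q$ and cap each positive entry at the corresponding entry of $\bar q$. In each block, shrink the negative entries proportionally to restore a zero sum. The result $v$ satisfies $|v|\le\min\{\bar q,|q-\bar q|\}$, so $\bar q\pm v\in Q$.

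The total change is $2\sum_a(q(a)-2\bar q(a))_+$. This is at most $4h(q,\bar q)^2$, because $q\le2\bar q+2(\sqrt q-\sqrt{\bar q})^2$.

For the second part of (3), fix a coordinate with $\bar q>0$ (otherwise $v=0$ there). Then $|\sqrt{\bar q\pm v}-\sqrt{\bar q}|\le|v|/\sqrt{\bar q}$. Use $|v|\le|q-\bar q|$ if $q\le2\bar q$, and $|v|\le\bar q$ otherwise. In both cases $|v|/\sqrt{\bar q}\le(1+\sqrt2)|\sqrt q-\sqrt{\bar q}|$. ∎

**Lifting.** For $p=(p^+,p^-)$ in the probability simplex of $\mathbb R^{2d}$, put $q(p)=c+\rho(p^+-p^-)$. Let $P=\{p:q(p)\in V\}$, so that $q(P)=V$. On $P$ define
$$\varphi(p)=(p,\,q(p)/\rho),\qquad\Psi(p)=H(\varphi(p)),\qquad\operatorname{dist}(p,p')=h(\varphi(p),\varphi(p')).$$
The map $\varphi$ is affine with constant total mass, and balls for $\operatorname{dist}$ are convex.

For $a,b\in[0,1]$ we have $|a\log a-b\log b|\le|a-b|\log(e/|a-b|)$. By concavity, $|H(q)-H(c)|\le\rho\log(ed/\rho)$ on $V$. Since $\Psi(p)$ equals $H(p)+H(q(p))/\rho$ plus a constant, it varies on $P$ by at most
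$$\Lambda=3\log(ed/\rho).$$

Let $T$ be the least positive integer such that, with $L=\lceil\log_2(T+1)\rceil$,
$$\gamma T^{3/2}>2000(L+1)^2\Lambda^2. \tag{4}$$
Put $r^2=2\Lambda/T$. Then $T=\gamma^{-2/3}\,\mathrm{polylog}(2d/(\rho\gamma))$, and (4) implies $128r^3\le\gamma/8$.

**The algorithm.** We maintain sets $P=P_0\supseteq P_1\supseteq\cdots$ and a model matrix $\hat J_t$. Each entry of $\hat J_t$ is chosen by its own copy of the rule in Fact A.3. While $P_t\neq\emptyset$, step $t$ is as follows.

1. Let $z_t$ maximize $\Psi$ on $P_t$. Put $y_t=q(z_t)$ and $B_t=\{p\in P:\operatorname{dist}(p,z_t)\le r\}$. Evaluate $F(y_t)$ and form the model $\hat F(q)=F(y_t)+\hat J_t(q-y_t)$.

2. Find $p_t,\bar p_t\in B_t$ such that, with $\bar q_t=q(\bar p_t)$ and $\Delta_t=q(p_t)-\bar q_t$,
$$\langle\hat F(\bar q_t),y-\bar q_t\rangle-\langle\hat J_t\Delta_t,\Delta_t\rangle\le\rho^2\gamma/8\quad\text{for all }y\in q(B_t). \tag{5}$$

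3. Apply Lemma A.5 to $q(p_t)$ and $\bar q_t$ to get $v_t$. Evaluate $F(\bar q_t\pm v_t)$ and put
$$\ell_t(y)=\tfrac12\sum_{q'=\bar q_t\pm v_t}\langle F(q'),y-q'\rangle,\qquad P_{t+1}=\{p\in P_t:\ell_t(q(p))\ge\rho^2\gamma\}.$$

4. Call the step *short* if $P_{t+1}\ne\emptyset$ and $z_{t+1}\in B_t$. Only in that case, update the model by feeding the learners the entries of
$$Z_t=(y_{t+1}-\bar q_t)(\bar q_t-y_t)^\top-\Delta_t\Delta_t^\top.$$

Item 2 needs no evaluations of $F$. Run projected online gradient ascent [Zin03] on $B_t$, giving the iterate $p$ the linear reward $p'\mapsto\langle\hat F(q(p)),q(p')\rangle$. After polynomially many iterations, the average regret is at most $\rho^2\gamma/8$. Let $\bar p_t$ be the mean iterate. Averaging over the iterates $q=q(p)$ gives, for all $y\in q(B_t)$,
$$\langle\hat F(\bar q_t),y-\bar q_t\rangle-\mathbb E\langle\hat J_t(q-\bar q_t),q-\bar q_t\rangle=\mathbb E\langle\hat F(q),y-q\rangle\le\rho^2\gamma/8.$$
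Taking for $p_t$ an iterate that maximizes the quadratic term gives (5).

If $P_t$ is empty for some $t\le T$, Fact A.4 gives the required $\mu$ after at most $3T$ evaluations. So assume $P_T\neq\emptyset$. We derive a contradiction.

**Most steps are short.** By Fact A.2,
$$\operatorname{dist}(z_s,z_t)^2\le\Psi(z_s)-\Psi(z_t)\qquad(s\le t). \tag{6}$$
At most $\Lambda/r^2=T/2$ of the steps $0,\dots,T-1$ are therefore not short. The number $M$ of short steps is at least $T/2$.

**A short step exposes an error in the model.** We have $\|v_t\|_1\le\|\Delta_t\|_1\le2\rho\,h(p_t,\bar p_t)\le4\rho r$. Lemma A.5 gives $\|v_t-\Delta_t\|_1\le4\rho(2r)^2$. Hence
$$|\langle Jv_t,v_t\rangle-\langle J\Delta_t,\Delta_t\rangle|\le128\rho^2r^3\le\rho^2\gamma/8.$$

Fix $y\in V$. Replacing $F$ by $A$ turns $\ell_t(y)$ into $\langle A(\bar q_t),y-\bar q_t\rangle-\langle Jv_t,v_t\rangle$, with error at most $4\rho\cdot\rho\gamma/24$. Replacing $A(\bar q_t)$ by $F(y_t)+J(\bar q_t-y_t)$ adds error at most $2\rho\cdot\rho\gamma/24$. So
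$$\ell_t(y)\le\langle F(y_t)+J(\bar q_t-y_t),y-\bar q_t\rangle-\langle J\Delta_t,\Delta_t\rangle+\tfrac38\rho^2\gamma.$$
In a short step, $y=y_{t+1}$ satisfies both (5) and $\ell_t(y)\ge\rho^2\gamma$. It follows that
$$\langle J-\hat J_t,Z_t\rangle\ge\rho^2\gamma/2. \tag{7}$$

**The iterates lie under a common measure of small mass.** We use the Rademacher–Menshov argument. For a dyadic interval $I=[i2^j,(i+1)2^j]\subseteq[0,T]$ with $0\le j<L$, let $D_I$ be the increment of $\sqrt{z_t}$ across $I$. Every interval $[0,t]$ with $t\le T$ splits into at most $L$ such intervals. By Cauchy–Schwarz,
$$\max_{t\le T}z_t(a)\le(L+1)\Big(z_0(a)+\sum_ID_I(a)^2\Big).$$
By (6), the intervals of any one length contribute at most $\Lambda$ to $\sum_I\|D_I\|_2^2$. Therefore
$$\sum_a\max_{t\le T}z_t(a)\le(L+1)(1+L\Lambda)\le(L+1)^2\Lambda.$$

Let $(\nu^+,\nu^-)$ be the coordinatewise maximum of all the points $z_t$ ($t\le T$) and $p_t,\bar p_t$ ($t<T$). Put $\nu=\nu^++\nu^-$. Since $p\le2z_t+2(\sqrt p-\sqrt{z_t})^2$,
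$$\|\nu\|_1\le2(L+1)^2\Lambda+4Tr^2\le4(L+1)^2\Lambda. \tag{8}$$
Any two of these points $p,p'$ satisfy
$$\sum_a\frac{(q(p)-q(p'))(a)^2}{\nu(a)}\le\rho^2\sum_{a,\pm}\frac{(p^\pm(a)-p'^\pm(a))^2}{\nu^\pm(a)}\le4\rho^2h(p,p')^2.$$
Terms with zero denominator have zero numerator and are omitted. In a short step, the vectors $y_{t+1}-\bar q_t$, $\bar q_t-y_t$ and $\Delta_t$ thus have weighted norms at most $4\rho r$, $2\rho r$ and $4\rho r$. Consequently
$$\sum_{a,b}\frac{Z_t(a,b)^2}{\nu(a)\nu(b)}\le(24\rho^2r^2)^2.$$

**Conclusion.** Sum (7) over the short steps, apply Fact A.3 to each entry, and use Cauchy–Schwarz with weights $\nu(a)\nu(b)$:
$$\frac{M\rho^2\gamma}2\le3\sum_{a,b}\Big(\sum_{t\text{ short}}Z_t(a,b)^2\Big)^{1/2}\le72\,\|\nu\|_1\rho^2r^2\sqrt M.$$
With (8), $r^2=2\Lambda/T$ and $M\ge T/2$, this gives $\gamma T^{3/2}\le1152\sqrt2\,(L+1)^2\Lambda^2$, contradicting (4). ∎

### A.2 Proof of Theorem 3.1

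The next two lemmas also hold, with the same constants, for games with fewer than $n$ players.

**Lemma A.6.** *Given $c\in X$ and $\delta\le1/108$, $\tilde O(\delta^{-2/3})$ queries produce a distribution $\mu$ on queried profiles within $\ell_1$-distance $3\delta$ of $c$. Its mean $\bar x$ and the affine function $\ell(y)=\mathbb E_\mu s_y(x)$ satisfy*
$$\ell(y)\le108\delta^3\ \text{ for } y\in X,\ \|y-c\|_1\le\delta,\qquad\operatorname{gap}(\bar x)\le\max_X\ell+27n\delta^2.$$

*Proof.* Let $A$ be the linearization of $u$ at $c$. By Fact A.1, its matrix has entries in $[-1,1]$, and $\|u-A\|_\infty\le9\delta^2/2$ within distance $3\delta$ of $c$. Apply Proposition 3.2 with $F=u$, $\rho=\delta$, $\gamma=108\delta$ and $V=\{y\in X:\|y-c\|_1\le\delta\}$. This gives the first inequality.

Comparison with $A$ also gives $\|u(\bar x)-\mathbb Eu(x)\|_\infty\le9\delta^2$. So for every $y\in X$,
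$$s_y(\bar x)-\ell(y)=\langle u(\bar x)-\mathbb Eu(x),y-\bar x\rangle+\mathbb E\langle u(x)-u(c),x-\bar x\rangle\le18n\delta^2+18\delta^2\le27n\delta^2.\qquad∎$$

**Lemma A.7.** *Let $\beta>0$, $0<\delta\le1$ and $\tau=\delta/(4n)$. Suppose a routine, given $c\in X$, returns an affine function $\ell$ with $\ell(y)\le\beta$ whenever $y\in X$ and $\|y-c\|_1\le\delta$. Then at most $1+8n^2\delta^{-2}\log m$ calls yield functions $\ell_k$ and a probability vector $\pi$ with*
$$\sum_k\pi_k\Big[(1-\tau)\ell_k(y)+\tau\max_X\ell_k\Big]\le2\beta\quad\text{for all }y\in X.$$

*Proof.* Let $Y_1=X$. While $Y_k\neq\emptyset$, call the routine at the maximizer $c_k$ of $H$ on $Y_k$, and set
$$Y_{k+1}=\{y\in Y_k:(1-\tau)\ell_k(y)+\tau\max_X\ell_k\ge2\beta\}.$$
Let $b$ maximize $\ell_k$ on $X$. If $\|y-c_k\|_1\le\delta/2$, then $(1-\tau)y+\tau b$ is within $\delta$ of $c_k$. The value of $\ell_k$ there is at most $\beta$, so $y\notin Y_{k+1}$.

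Thus $\|c_{k+1}-c_k\|_1>\delta/2$ whenever $Y_{k+1}\ne\emptyset$. By Fact A.2, $H$ then drops by at least $\delta^2/(8n)$. Since $0\le H\le n\log m$ on $X$, the sets become empty within the stated number of calls. Fact A.4 supplies $\pi$. ∎

Apply Lemma A.7 to the routine of Lemma A.6, with $\beta=108\delta^3$. The number of queries is $\tilde O(\delta^{-2}\cdot\delta^{-2/3})$. The left side of (2) is at most $216\delta^3+27n\tau\delta^2\le225\delta^3$. This proves Theorem 3.1. ∎

### A.3 Proof of Theorem 3.4

Condition (1) holds at every pure profile. This makes the error from averaging of fourth order in Hellinger distance.

**Lemma A.8.** *Assume (1). Let $z$ be a random profile with mean $\bar z$ such that $h(z,c)\le6\delta$ always. Then*
$$s_{x^*}(\bar z)\le3n\,\mathbb Es_{x^*}(z)+10^7n^9\delta^4.$$

*Proof.* The function $s=s_{x^*}$ is the multilinear extension of a function with values in $[0,2n]$. For independent copies $z^1,\dots,z^n$ of $z$, we therefore have $s(\bar z)=\mathbb E\,s(z^1_1,\dots,z^n_n)$.

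Fix the copies. Call an action $a$ of player $j$ *fragile* if $z^j_j(a)>(1+1/n)z^k_j(a)$ for some $k$. For that $k$,
$$z_j^j(a)\le16n^2\Big(\sqrt{z_j^j(a)}-\sqrt{z_j^k(a)}\Big)^2.$$
Draw $a_j\sim z^j_j$ independently. The probabilities of drawing a fragile action sum to at most $16n^2\cdot n^2(12\delta)^2=2304n^4\delta^2$. So profiles with two or more fragile actions contribute at most $2n\cdot\frac12(2304n^4\delta^2)^2\le10^7n^9\delta^4$ to $s(z^1_1,\dots,z^n_n)$.

For any other profile, there is $k$ such that no $a_j$ with $j\ne k$ is fragile. Its probability is then at most $e\prod_jz^k_j(a_j)$. Since $s\ge0$, these profiles contribute at most $e\sum_ks(z^k)$. Taking expectations proves the lemma. ∎

Let $\delta\le1/(4n)$. We maintain a compact convex set $Y\ni x^*$, initially $X$. In each iteration, let $c$ maximize $H$ on $Y$, and put $W=\{z\in X:h(z,c)\le\delta\}$. Apply Proposition 3.2 with
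$$Q=X\times\delta X,\qquad V=W\times\delta X,\qquad F(z,\delta b)=\big((1-\delta)u(z)+\delta u(b),\ u(z)\big).$$
The set $V$ lies within $\rho=4n\delta$ of $(c,\delta c)$. The map $F$ is affine with matrix entries in $[-1,1]$, and each evaluation takes two queries. Choose $\gamma=\delta^5/\rho^2$.

With $\tilde O(\delta^{-2})$ queries we obtain a random pair $(z,b)\in X\times X$. By (3), $h(z,c)\le6\delta$ always. For all $y\in W$ and $b'\in X$,
$$\mathbb E\big[\langle(1-\delta)u(z)+\delta u(b),y-z\rangle+\delta\langle u(z),b'-b\rangle\big]\le\delta^5. \tag{9}$$

Because $s_y$ is affine in each player's strategy and $u$ is affine, differentiating $s_y$ at $z$ in the direction $b-z$ gives
$$\sum_is_y(b_i,z_{-i})-n\,s_y(z)=\langle u(b)-u(z),y-z\rangle-\langle u(z),b-z\rangle.$$
Put $\ell(y)=\mathbb Es_y(z)$, $\ell'(y)=\mathbb E\sum_is_y(b_i,z_{-i})$ and $\bar z=\mathbb Ez$. Then (9) becomes
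$$(1-n\delta)\ell(y)+\delta\ell'(y)+\delta\max_X\ell\le\delta^5\qquad(y\in W). \tag{10}$$

Intersect $Y$ with the three constraints
$$\ell(y)\ge0,\qquad\ell'(y)\ge0,\qquad s_y(\bar z)\le3n\,\ell(y)+10^7n^9\delta^4.$$
They are affine in $y$ and computable from the queries. The point $x^*$ satisfies them by (1) and Lemma A.8.

Suppose some $y\in W$ satisfies all three. Then (10) gives $0\le\ell(y)\le\max_X\ell\le\delta^4$. Since $u(\bar z)=\mathbb Eu(z)$,
$$\operatorname{gap}(\bar z)=\max_X\ell-\ell(y)+s_y(\bar z)=O(n^9\delta^4),$$
and we stop. Otherwise the next center lies outside $W$, and $H$ drops by at least $\delta^2$ by Fact A.2.

We therefore stop within $1+n\delta^{-2}\log m$ iterations, having made $\tilde O(\delta^{-4})$ queries. Take $\delta^4$ of order $\epsilon/n^9$. ∎

### A.4 Proof of Theorem 3.5

We first give protocols for a fixed accuracy, and then make their guarantee hold at every round. Sending messages through play is a known device; see [DDK11].

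**Public monitoring.** After each query, player $i$ reveals $u_i$ in two rounds. It first plays the strategy proportional to $\exp(u_i)$. It then plays its first action with probability $(1+u_i(1))/2$. All players can thus run the same deterministic query algorithm.

**Private monitoring: channels.** Say that $j$ *influences* $i$ if $u_i$ is not constant as a function of $x_j$. Each player $j$ draws $p_j$ and $q_j$ independently and uniformly from its simplex. The players play $p$, and then $(q_j,p_{-j})$ for $j=1,\dots,n$.

The polynomial $u_i(q_j,p_{-j})-u_i(p)$ is not identically zero exactly when $j$ influences $i$. Almost surely, its value is nonzero exactly in that case. From then on, if $j$ plays $p_j+\sigma(q_j-p_j)$ while the others play $p$, every player influenced by $j$ recovers $\sigma\in[0,1]$. A fixed injection encodes any finite list of reals as one such $\sigma$.

A *relay* consists of $n$ passes in which each player in turn sends all it knows. After a relay, each player has the data of all its ancestors in the influence graph. In particular, it knows its strongly connected component and that component's *depth*, the length of the longest path of components ending at it. We follow every later round by a relay, so each component can act as one algorithm.

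**Private monitoring: the protocol.** There are $n$ phases, one for each depth in increasing order. Components of equal depth do not influence each other. In its phase, a component $C$ selects a distribution $\mu_C$ on its own profiles, of the kind produced by Lemma A.6. Its support lies within $6\delta$ of its mean $\bar x_C$.

Component $C$ runs Lemma A.7 with the following routine. Given a center $c$, it applies Lemma A.6 to the game among its members, while earlier components play their means. This yields $\mu$ and $\ell$.

Let $f_y(x)=\langle u_C(x),y-x_C\rangle$. Let $\ell^*(y)$ be the expectation of $f_y$ under the product of $\mu$ and the distributions of the ancestor components, and let $\bar x$ be the mean of that product. The routine returns
$$\hat\ell(y)=f_y(\bar x)+\sum_{C'}\big[\mathbb E f_y(x_{C'},\bar x_{-C'})-f_y(\bar x)\big],$$
where $C'$ ranges over $C$ and its ancestors.

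To evaluate $\hat\ell$, the players use one round at the means and $n$ further slots of $\tilde O(\delta^{-2/3})$ rounds. In slot $j$, the finished or active component whose lowest-indexed member is $j$, if any, plays through its support. The other finished or active components play their means. Components of later phases play arbitrarily. All loops are padded to their worst-case lengths, so the schedule depends only on $n,m,\delta$.

When Lemma A.7 ends, the lowest-indexed member of $C$ draws $k\sim\pi$ and relays it. The component adopts the distribution from call $k$ as $\mu_C$. After all phases, which take $\tilde O(\delta^{-8/3})$ rounds, the output is the profile of means $\bar x$.

**Private monitoring: analysis.** By Fact A.1, replacing the ancestors' distributions by their means changes the expectation of $u_C$ by at most $(6n\delta)^2/2$ in each coordinate. Hence
$$|\ell^*-\ell|\le72n^2\delta^3\ \text{ within distance }\delta\text{ of }c,\qquad|\ell^*-\ell|\le36n^3\delta^2\ \text{ everywhere}.$$

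Next expand $f_y$, which is bounded by $2n$, to second order at $\bar x$. The first-order terms have mean zero. By independence, so do the second-order terms that involve two different components. Thus $\hat\ell$ and $\ell^*$ agree to second order, and Fact A.1 gives
$$|\hat\ell-\ell^*|\le\tfrac{2n}6\big((6n\delta)^3+n(6\delta)^3\big)\le90n^4\delta^3.$$
So Lemma A.7 applies with $\beta=120n^4\delta^3$.

Let $\operatorname{gap}_C$ be the total best-response gain of the members of $C$, and let $\ell_C^*$ be the function $\ell^*$ of the selected call. Combining Lemmas A.6 and A.7 with the error bounds above gives, conditionally on the earlier phases,
$$\mathbb E\big[(1-\tau)\ell^*_C(x^*_C)+\tau\operatorname{gap}_C(\bar x)\big]=O(n^4\delta^3).$$
For every outcome, $\sum_C\ell_C^*(x_C^*)$ is the expectation of $s_{x^*}$ under $\prod_C\mu_C$. It is nonnegative by (1). Summing over the components gives $\mathbb E\operatorname{gap}(\bar x)=O(n^6\delta^2)$. So $\tilde O(\epsilon^{-4/3})$ rounds give expected gap at most $\epsilon$.

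**From protocols to last iterates.** We extend the linear extrapolation of [CLWZ25] to polynomials. In epoch $k=1,2,\dots$, the players run the protocol with accuracy $\epsilon_k=2^{-k}$. Let $x^\circ$ be the output of the previous epoch, or the uniform profile if $k=1$. Whenever the protocol asks for a profile $x$, the players instead play
$$x^\circ+\frac{j\epsilon_k}n(x-x^\circ),\qquad j=1,\dots,n.$$
Along this line, $u_i$ is a polynomial of degree at most $n-1$, so player $i$ recovers $u_i(x)$ by interpolation. Under public monitoring it also recovers $x$.

By Fact A.1, the gap is $2n$-Lipschitz in $\ell_1$. Every profile played in epoch $k$ therefore has gap at most $\operatorname{gap}(x^\circ)+4n^2\epsilon_k$. This is $O(n^22^{-k})$, in expectation under private monitoring.

A round $t$ in epoch $k$ satisfies $t\le\mathrm{poly}(n,\log m,k)\,2^{4k/3}$, so $2^{-k}=\tilde O(t^{-3/4})$. With Theorem 3.4, the factor $2^{4k/3}$ becomes $2^k$, which gives $\tilde O(1/t)$. ∎

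## B Proofs from Section 4

It suffices to treat $T=w^4$ for a positive integer $w$, and to prove the bound $2^{-10}w^{-3}$. The general case follows by taking $w=\lceil T^{1/4}\rceil\le2T^{1/4}$. Put $K=w^3$ and $r=1/(4\sqrt K)$.

**A system of equations.** The variables are $\alpha_{k,j}$ and $\beta_k$, for $1\le k\le K$ and $1\le j\le w$. Set $\beta_0=r$, and write
$$\phi_{k,0}=\beta_{k-1}/\sqrt w,\qquad\phi_{k,j}=\alpha_{k,j}\ \ (0<j<w),\qquad\phi_{k,w}=\beta_k/\sqrt w.$$
Define $N=K(w+2)$ residuals by
$$e_{k,j}=\phi_{k,j}-\phi_{k,j-1}\ \ (1\le j\le w),\qquad e_{k,w+1}=\alpha_{k,w}-\beta_k,\qquad e_{k,w+2}=\beta_k(\alpha_{k,w}-r).$$
All except the $e_{k,w+2}$ are affine. All vanish at the point $(\alpha^*,\beta^*)$ given by $\beta^*_k=\alpha^*_{k,w}=r$ and $\alpha^*_{k,j}=r/\sqrt w$ for $j<w$.

**Claim B.1.** *If $\beta_K=0$, then $\|e\|_\infty\ge r^2/8$.*

*Proof.* Let $k\ge1$ be the first index with $\beta_k<3r/4$. If $\beta_k<r/4$, then
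$$\sum_{j\le w}e_{k,j}=\frac{\beta_k-\beta_{k-1}}{\sqrt w}<-\frac r{2\sqrt w},$$
so $\|e\|_\infty>r/(2w^{3/2})=2r^2$. Otherwise,
$$\tfrac3{16}r^2\le\beta_k(r-\beta_k)=\beta_ke_{k,w+1}-e_{k,w+2}\le\tfrac54\|e\|_\infty.\qquad∎$$

**The game.** Let $M=N+4N^2T$, so that $4T\le M=O(T^3)$. Let $\mathbf 1_a$ denote the $a$-th standard basis vector of $\mathbb R^M$. Each player has the $2M$ actions $\pm\mathbf 1_a$. Write $x,y,z$ for the means of the three mixed strategies; each ranges over the unit $\ell_1$-ball. We will choose vectors with the following properties.

- The vectors $f_{k,j}\in[-1,1]^M$ are pairwise orthogonal and have squared Euclidean norm at least $M/2$. The same holds for the vectors $g_k$.
- For each residual $e_i$ there is a vector $\omega_i$ with $\|\omega_i-\mathbf 1_{a_i}\|_\infty\le1/(2N)$, where the coordinates $a_i$ are distinct.

Put $\alpha_{k,j}=\langle f_{k,j},x\rangle$, $\beta_k=\langle g_k,y\rangle$ and $\lambda_i=\langle\omega_i,z\rangle$. The utilities are
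$$U_3=\frac14\sum_i\lambda_ie_i,\qquad U_1=-U_3,\qquad U_2=-\frac14\sum_{i:\ e_i\text{ affine}}\lambda_ie_i.$$
They are affine in each of $x,y,z$. They lie in $[-1,1]$, because $|e_i|\le2$ and $\sum_i|\lambda_i|\le3/2$. So they define a normal-form game.

**The game is harmonic.** Let
$$x^*=\sum_{k,j}\alpha^*_{k,j}\frac{f_{k,j}}{\|f_{k,j}\|_2^2},\qquad y^*=\sum_k\beta_k^*\frac{g_k}{\|g_k\|_2^2},\qquad z^*=0.$$
Then $\|x^*\|_1\le\sqrt M\|x^*\|_2\le\sqrt2\|\alpha^*\|_2\le2r\sqrt K=1/2$, and likewise $\|y^*\|_1\le1/2$. All three vectors are therefore means of fully mixed strategies. The total gain from the three unilateral deviations to these strategies is
$$\frac14\sum_{e_i\text{ affine}}\lambda_i\big[e_i(\alpha,\beta)-e_i(\alpha^*,\beta)-e_i(\alpha,\beta^*)\big]-\frac14\sum_{e_i\text{ not affine}}\lambda_ie_i(\alpha^*,\beta).$$
Each bracket equals $-e_i(\alpha^*,\beta^*)=0$. The second sum vanishes because $\alpha^*_{k,w}=r$. So (1) holds with equality.

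Now replace player 3's deviation $z^*$, which earns $0$, by a best response. At every profile this shows
$$\operatorname{gap}\ge\frac14\Big\|\sum_ie_i\omega_i\Big\|_\infty\ge\frac18\|e\|_\infty. \tag{11}$$
The last step evaluates the sum at the coordinate $a_i$ of a largest residual.

**Choosing the vectors.** Give $\alpha_{k,j}$ and $e_{k,j}$ the *level* $(k-1)w+\min\{j,w\}$, and give $\beta_k$ the level $kw$. Each vector $f$, $g$ or $\omega$, and each $\lambda_i$, inherits the level of its variable or residual. The levels of the vectors run from $1$ to $Kw=T$. A residual of level $l$ involves only variables of levels $l-1$ and $l$, and vanishes when they do.

After the algorithm submits query $t$, we fix the vectors of level $t$. Each is chosen orthogonal to the relevant player's means in queries $1,\dots,t$.

- For $f$ or $g$, we also require orthogonality to the earlier vectors of the same family. This makes at most $2T$ homogeneous equations. Take a vertex of the section of $[-1,1]^M$ that they define. At least $M-2T\ge M/2$ of its coordinates are $\pm1$.
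- For $\omega_i$, let $\Pi$ be the orthogonal projection onto the span of player 3's means so far. Since $\sum_a\|\Pi\mathbf 1_a\|_2^2\le T$, some unused coordinate $a_i$ has $\|\Pi\mathbf 1_{a_i}\|_2^2\le T/(M-N)=1/(4N^2)$. Take $\omega_i=\mathbf 1_{a_i}-\Pi\mathbf 1_{a_i}$.

However the construction is later completed, all variables $\alpha,\beta,\lambda$ of level at least $t$ vanish at query $t$. The utility vectors of players 1 and 2 therefore involve only residuals of level below $t$. The utility vector of player 3 involves only residuals of level at most $t$, since the others vanish. So the answer to query $t$ is determined by vectors that are already fixed, and it agrees with the final game.

Finally, $\beta_K$ has level $T$, so it vanishes at all $T$ queries. By Claim B.1 and (11), each queried profile has gap at least $r^2/64=2^{-10}w^{-3}$. This proves Theorem 4.1. ∎
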